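\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\IT}{IT_0}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Adjoint pairs with an arbitrary nef part]{On generic vanishing and structure results for adjoint pairs with an arbitrary nef part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a morphism from a smooth projective non-uniruled variety $X$ to an abelian variety. For every nef divisor $L$ and every $m\geq 2$, we show that $f_*\OO_X(mK_X+L)$ is a GV-sheaf and that a twist of it has the Chen--Jiang decomposition. Both statements can fail if $X$ is uniruled or if $m=1$. More generally, for a klt pair with a nef divisor, we determine the shape of all cohomological support loci under a relative abundance condition, and we show that the Chen--Jiang decomposition then characterizes abundance.
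\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

This paper concerns the pushforwards of Cartier divisors $D\equiv m(K_X+\Delta+L)$, where $(X,\Delta)$ is klt, $L$ is nef and $m>1$. We prove a Koll\'ar-type vanishing theorem for these sheaves and describe their structure on abelian varieties. The ground field is $\C$.

We start from two questions raised by Meng \cite{Men21b} for a morphism $f$ to an abelian variety. The first is whether $f_*\OO_X(mK_X+L)$ is a GV-sheaf for every nef $L$. Meng proved this when $L$ is $f$-abundant, and he showed that even then the Chen--Jiang decomposition can fail. The second is whether this decomposition is restored, after a change of $D$ in its numerical class, when $K_X+\Delta$ is pseudo-effective. We answer both questions. For $m>1$ and $K_X+\Delta$ pseudo-effective the answers are positive, with no assumption on $L$ other than nefness. Without these restrictions they are negative.

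For a morphism $f\colon X\to Y$ we consider three conditions:
\begin{enumerate}
\item[(a)] $L$ is $f$-abundant;
\item[(b)] $D$ is $f$-abundant;
\item[(c)] $K_X+\Delta$ is $f$-pseudo-effective.
\end{enumerate}
Our results under (c) use the existence of good minimal models, proved in the recent preprints \cite{Ope26a, HJL26}. The results under (a) and (b) are independent of it.

The first theorem is the vanishing statement. Its analogue under (a) is \cite[Theorem 1.3]{Men21b}, which extends work of Popa and Schnell \cite{PS14}.

\begin{thm}\label{van}
Let $(X,\Delta)$ be a klt pair, $L$ a nef $\Q$-Cartier $\Q$-divisor on $X$, $f\colon X\to Y$ a morphism to a variety of dimension $n$, and $H$ an ample and base point free divisor on $Y$. Let $m>1$ and $l>(m-1)(n+1)$ be rational, and let $D\equiv m(K_X+\Delta+L)+lf^*H$ be Cartier. If {\rm(b)} or {\rm(c)} holds, then
$$H^i(Y,f_*\OO_X(D))=0\quad\text{for } i>0.$$
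\end{thm}

Our main results are over an abelian variety $A$. For pluricanonical bundles the locus $V^0$ is a finite union of translates of abelian subvarieties by \cite{CH04, Lai11}. The Chen--Jiang decomposition is due to \cite{CJ18, PPS17, LPS20}, and to \cite{Jia21, Men21a} for klt pairs. These proofs rest on Hodge-theoretic results such as the linearity theorem of Green and Lazarsfeld \cite{GL91}, which are not available after a nef twist. We show that for $m>1$ linearity already follows from vanishing.

\begin{thm}\label{str}
Let $(X,\Delta)$ be a klt pair, $L$ a nef $\Q$-Cartier $\Q$-divisor on $X$, and $f\colon X\to A$ a morphism to an abelian variety. Let $m>1$ be rational and let $D\equiv m(K_X+\Delta+L)$ be Cartier. Assume that $\F=f_*\OO_X(D)$ is nonzero and that {\rm(a)}, {\rm(b)} or {\rm(c)} holds. Then $\F$ is a GV-sheaf, and there is a quotient $p\colon A\to B$, with connected kernel of some dimension $c$, such that:
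\begin{enumerate}
\item[$\mathrm{(i)}$] $V^0(\F)$ is a nonempty finite union of translates of $p^*\Pic^0(B)$;
\item[$\mathrm{(ii)}$] $V^i(\F)=V^0(\F)$ for $0\leq i\leq c$, and $V^i(\F)=\emptyset$ for $i>c$;
\item[$\mathrm{(iii)}$] the Fourier--Mukai transform $\widehat\F$ is a Cohen--Macaulay sheaf.
\end{enumerate}
\end{thm}

Under (a) the GV-property is \cite[Theorem 1.4]{Men21b}, but (i)--(iii) are not contained there. Earlier uses of generic vanishing with a nef twist, in relatively big situations, are in \cite{BC15, PS14, Hu18}.

Theorem \ref{str} leaves room for $\widehat\F$ to live on a thickening of $V^0(\F)$, and this is what happens in Meng's counterexample to the Chen--Jiang decomposition. The next theorem says exactly when the decomposition holds for all multiples of $D$.

\begin{thm}\label{CJ}
Let $(X,\Delta)$, $L$, $f$, $m$ and $D$ be as in the first two sentences of Theorem \ref{str}, and assume that $D$ is $f$-abundant. Then $D$ is abundant if and only if $f_*\OO_X(kD)$ has the Chen--Jiang decomposition for every integer $k\geq1$. In this case
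\begin{equation}\label{dec}
f_*\OO_X(D)\cong\bigoplus_{j}\alpha_j\otimes p^*\F_j,
\end{equation}
where $p\colon A\to B$ is a quotient with connected kernel, each $\alpha_j\in\Pic^0(A)$ is torsion, and each $\F_j$ satisfies $\IT$.
\end{thm}

Theorems \ref{str} and \ref{CJ} give the positive answer to both questions.

\begin{coro}\label{main}
Let $(X,\Delta)$, $L$, $f$, $m$ and $D$ be as in the first two sentences of Theorem \ref{str}, and assume that $K_X+\Delta$ is $f$-pseudo-effective. Then $f_*\OO_X(D)$ is a GV-sheaf, and $f_*\OO_X(D)\otimes\alpha$ has the form \eqref{dec} for some $\alpha\in\Pic^0(A)$. In particular this holds for $f_*\OO_X(mK_X+L)$ whenever $X$ is smooth and not uniruled, $L$ is a nef Cartier divisor and $m\geq2$ is an integer.
\end{coro}

Some condition on the fibers is needed. For every integer $m\geq1$, Example \ref{uni} gives a uniruled fourfold on which $f_*\OO_X(mK_X+L)$ is not a GV-sheaf. The assumption $m>1$ is needed too. Example \ref{one} shows that for $m=1$ both questions have negative answers even when $K_X$ is ample. Our method does not describe the support loci when $m=1$ and (a) holds.

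\section{Preliminaries}\label{pre}

Varieties are projective and boundaries are effective $\Q$-divisors. By a \emph{fibration} we mean a surjective morphism of normal varieties with connected fibers. A $\Q$-Cartier $\Q$-divisor $P$ is \emph{abundant} if $\kappa(P)=\kappa_\sigma(P)\geq0$. It is \emph{$f$-abundant}, \emph{$f$-big} or \emph{$f$-pseudo-effective} if it has the corresponding property on a very general fiber of the Stein factorization of $f$. Generalized pairs are as in \cite{BZ16}.

We use the following facts from \cite[Chapters III and V]{Nak04}; see also \cite[Lemma 2.3]{LX22}. Neither $\kappa$ nor $\kappa_\sigma$ changes under pullback by a surjective morphism, or under birational pullback followed by adding an effective exceptional divisor. Adding a pseudo-effective divisor does not decrease $\kappa_\sigma$. If $\kappa_\sigma(P)=0$ on a smooth variety, then $P\equiv N_\sigma(P)$, so $N_\sigma(P)$ is the only effective divisor in the numerical class of $P$.

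\begin{thm}[{\cite[Theorem 1.3]{Men21b}}]\label{meng}
The conclusion of Theorem \ref{van} holds under {\rm(a)}, for every rational $m\geq1$.
\end{thm}

We change birational models as in \cite{PS14, Men21b}.

\begin{defi}\label{mod}
Let $(X,\Delta)$ be klt, let $m\geq1$, and let $D\equiv m(K_X+\Delta+L)+R$ be Cartier. Let $\mu\colon W\to X$ be a log resolution. Write $K_W+\Delta_0=\mu^*(K_X+\Delta)+E$ with $\Delta_0$ and $E$ effective and without common components. The \emph{modification} of $(X,\Delta,D)$ is $(W,\Delta_W,D_W)$, where
$$D_W=\mu^*D+\lceil mE\rceil,\qquad \Delta_W=\Delta_0+\tfrac1m\big(\lceil mE\rceil-mE\big).$$
\end{defi}

The pair $(W,\Delta_W)$ is klt, $D_W\equiv m(K_W+\Delta_W+\mu^*L)+\mu^*R$, and $\mu_*\OO_W(kD_W)=\OO_X(kD)$ for $k\geq1$. The same holds, with $D_W$ a Weil divisor, if $W$ is only $\Q$-factorial and toroidal, with toroidal boundary containing the exceptional divisors and the strict transform of $\Delta$.

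The next proposition collects special cases of \cite[Lemmas 2.4, 2.5, 2.6 and 2.8]{LX22}. Statement (ii) goes back to Nakayama and Fujino, and (iii) to Birkar.

\begin{prop}\label{facts}
Let $(X,\Delta)$ be klt, let $L$ be nef, and put $P=K_X+\Delta+L$.
\begin{enumerate}
\item[$\mathrm{(i)}$] Let $f\colon X\to Y$ be a morphism and $P_1$ an $f$-abundant divisor which is numerically equivalent over $Y$ to a positive multiple of $P$. Let $\mu\colon W\to X$ be a log resolution on which the relative Iitaka fibration of $P_1$ is a morphism, with very general fiber $G$. Then $\kappa_\sigma((\mu^*P_1+E)|_G)=0$ for every effective $\mu$-exceptional $E$.
\item[$\mathrm{(ii)}$] If $P$ is pseudo-effective and $X\to S$ is a fibration onto a smooth variety, then $\kappa_\sigma(P)\geq\kappa(S)$.
\item[$\mathrm{(iii)}$] Let $X$ be $\Q$-factorial, $g\colon X\to Z$ a fibration, and $P\sim_{\Q,Z}N\geq0$. A $P$-MMP over $Z$ with scaling of an ample divisor reaches a model on which $N$ is a limit of divisors movable over $Z$. Suppose that on this model $N$ is vertical, and that every prime divisor of $Z$ is dominated by a prime divisor not contained in $N$. Then finitely many further steps of a $P$-MMP over $Z$ contract $N$.
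\end{enumerate}
\end{prop}

Let $(X,\Delta+L)$ be a generalized klt pair and $g\colon X\to Z$ a fibration with $K_X+\Delta+L\sim_\Q g^*P_Z$. The \emph{discriminant} is $\Xi=\sum_S(1-t_S)S$. Here $S$ runs over the prime divisors of $Z$, and $t_S>0$ is the generalized log canonical threshold of $g^*S$ over the generic point of $S$. The \emph{moduli part} is $M=P_Z-K_Z-\Xi$. Both are defined in the same way on higher models of $Z$.

\begin{thm}[{\cite[Theorem 1.4]{Fil20}}]\label{cbf}
The moduli part is b-nef and $\Q$-Cartier as a b-divisor. Thus $(Z,\Xi+M)$ is a generalized klt pair.
\end{thm}

The following theorem is used only in Lemma \ref{ab} and in the proof of Corollary \ref{main}.

\begin{thm}[{\cite{Ope26a}, \cite[Theorem 1.1]{HJL26}}]\label{gmm}
If $(X,\Delta)$ is klt and $K_X+\Delta$ is pseudo-effective over $Y$, then $(X,\Delta)$ has a good minimal model over $Y$.
\end{thm}

Finally, let $A$ be an abelian variety, $\hat A=\Pic^0(A)$, and $\Phi$ the Fourier--Mukai equivalence given by the Poincar\'e bundle \cite{Muk81}.

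\begin{defi}
For a coherent sheaf $\F$ on $A$, put
$$V^i(\F)=\{\alpha\in\hat A\mid H^i(A,\F\otimes\alpha)\neq0\}.$$
We call $\F$ a \emph{GV-sheaf} if $\operatorname{codim}V^i(\F)\geq i$ for all $i>0$, and \emph{M-regular} if these inequalities are strict. It satisfies $\IT$ if $V^i(\F)=\emptyset$ for all $i>0$. It has the \emph{Chen--Jiang decomposition} if it is a finite, possibly empty, direct sum of sheaves $\alpha_j\otimes p_j^*\F_j$. Here $\alpha_j\in\hat A$ is torsion, $p_j$ is a quotient of $A$ with connected kernel, and $\F_j$ is M-regular.
\end{defi}

Suppose that $H^i(\varphi^*\F\otimes N)=0$ for all $i>0$, all isogenies $\varphi$ onto $A$ and all ample line bundles $N$. By Hacon's criterion \cite[Theorem 1.2 and Section 3]{Hac04}, $\F$ is then a GV-sheaf, and $\widehat\F:=R\mathcal{H}om(\Phi(\F),\OO_{\hat A})$ is a sheaf in degree $0$. Base change gives
\begin{equation}\label{tor}
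\Tor_i(\widehat\F,\C(\alpha))\cong H^i(A,\F\otimes\alpha)^\vee.
\end{equation}

\section{Vanishing results}\label{vanishing}

The main step towards Theorem \ref{van} is to move $f_*\OO_X(D)$ to the base of the relative Iitaka fibration. The construction follows Fujino and Mori \cite{FM00}, and the use of the minimal model program follows \cite{Has19, LX22}. The inequality $\Xi\geq\{Q\}$ below allows us to keep the sheaf $f_*\OO_X(D)$ itself, without passing to a multiple of $D$.

\begin{prop}\label{descent}
Let $(X,\Delta)$ be klt, $L$ nef, $g\colon X\to Z$ a fibration, and $R$ a $\Q$-Cartier $\Q$-divisor on $Z$. Let $m>1$ and let $D\equiv m(K_X+\Delta+L)+g^*R$ be Cartier. Assume that $g_*\OO_X(D)\neq0$ and that $\kappa_\sigma(D|_G)=0$ for a very general fiber $G$. Then there are a resolution $\pi\colon Z'\to Z$, a $\Q$-divisor $Q$ on $Z'$ and a generalized klt pair $(Z',\Xi+M)$ such that:
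\begin{enumerate}
\item[$\mathrm{(i)}$] $g_*\OO_X(kD)\cong\pi_*\OO_{Z'}(\lfloor kQ\rfloor)$ for every integer $k\geq1$;
\item[$\mathrm{(ii)}$] $Q\equiv m(K_{Z'}+\Xi+M)+\pi^*R$ and $\Xi\geq\{Q\}$;
\item[$\mathrm{(iii)}$] $\kappa_\sigma(D)=\kappa_\sigma(Q)$, and if $D-g^*H$ is pseudo-effective for a $\Q$-Cartier $\Q$-divisor $H$ on $Z$, then so is $Q-\pi^*H$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $\dim Z>0$. We choose $D$ in its linear equivalence class so that its horizontal part is effective. We then choose $L$ in its numerical class so that $D=m(K_X+\Delta+L)+g^*R$.

By \cite[Theorem 2.1 and Proposition 4.4]{AK00} and \cite{ADK13}, there are birational morphisms $\mu\colon W\to X$ and $\pi\colon Z'\to Z$ with the following properties. The variety $Z'$ is smooth, the induced map $g_W\colon W\to Z'$ is an equidimensional fibration, and $W$ is $\Q$-factorial and toroidal as described after Definition \ref{mod}. Let $(W,\Delta_W,D_W)$ be the modification.

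Let $Q$ be the largest $\Q$-divisor on $Z'$ such that
$$N:=D_W-g_W^*Q\geq0.$$
It exists because $g_W$ is equidimensional. Every prime divisor $S\subset Z'$ is dominated by a prime divisor $S_W\subset W$ which is not a component of $N$. On a very general fiber, $D_W$ is effective with $\kappa_\sigma=0$, so every local section of $g_{W*}\OO_W(kD_W)$ is a rational function on $Z'$. Testing along the divisors $S_W$ gives $g_{W*}\OO_W(kD_W)=\OO_{Z'}(\lfloor kQ\rfloor)$. This proves (i).

Run a $(K_W+\Delta_W+\mu^*L)$-MMP over $Z'$ with scaling of an ample divisor. Each step is $N$-negative, so only components of $N$ are contracted. By Proposition \ref{facts}(iii), we reach a model on which $N$ is a limit of divisors movable over $Z'$. On a very general fiber it is then a limit of movable divisors with $\kappa_\sigma=0$, hence numerically trivial, hence zero. So $N$ has become vertical. The divisors $S_W$ survive, and the second half of Proposition \ref{facts}(iii) gives a model $g'\colon X'\to Z'$ on which $N$ is contracted. The transform of $D_W$ on $X'$ is $g'^*Q$.

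The generalized klt pair induced on $X'$ has adjoint divisor $\frac1m g'^*(Q-\pi^*R)$. Theorem \ref{cbf} gives $(Z',\Xi+M)$ and the first assertion of (ii). Let $S\subset Z'$ be a prime divisor, $q$ its coefficient in $Q$, and $e$ the multiplicity of $S_W$ in $g_W^*S$. Then $eq$ is a coefficient of $D_W$, so it is an integer and $\{q\}\leq1-1/e$. The divisor $S_W$ appears on $X'$ with nonnegative boundary coefficient, so $t_S\leq1/e$. Hence $1-t_S\geq\{q\}$, which completes (ii).

On a common resolution of $W$ and $X'$, the pullback of $D_W$ is the pullback of $g'^*Q$ plus an effective divisor exceptional over $X'$. Thus $\kappa_\sigma(D)=\kappa_\sigma(Q)$. If $D-g^*H$ is pseudo-effective, then so are $D_W-g_W^*\pi^*H$ and its transform $g'^*(Q-\pi^*H)$. Pseudo-effectivity descends along surjective morphisms, and (iii) follows.
\end{proof}

We now relate (c) to (b). The lemma below is close to the generalized abundance theorem of \cite{Ope26b}, conjectured by Lazi\'c and Peternell \cite{LP20}. We need a statement about $D$ itself rather than its numerical class.

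\begin{lemma}\label{ab}
Let $(X,\Delta)$ be klt with $K_X+\Delta$ pseudo-effective, let $L$ be nef, and let $m>1$. Then every effective Cartier divisor $D\equiv m(K_X+\Delta+L)$ is abundant.
\end{lemma}

\begin{proof}
Choose a rational $\varepsilon>0$ such that $(X,\Delta+\varepsilon D)$ is klt. By Theorem \ref{gmm}, the divisor $P=K_X+\Delta+\varepsilon D$ is abundant. Both
$$P-\varepsilon D=K_X+\Delta\qquad\text{and}\qquad\big(\tfrac1m+\varepsilon\big)D-P\equiv L$$
are pseudo-effective.

Let $g\colon W\to Z$ be the Iitaka fibration of $P$ on a log resolution $W$ of $X$, and let $D_W$ be the modification of $D$. The first relation and Proposition \ref{facts}(i) give $\kappa_\sigma(D_W|_G)=0$ for a very general fiber $G$. The second shows that $D_W-g^*H$ is pseudo-effective for some ample $\Q$-divisor $H$ on $Z$. By Proposition \ref{descent}(iii), the corresponding divisor $Q$ is big. Therefore $\kappa(D)=\kappa(Q)=\kappa_\sigma(Q)=\kappa_\sigma(D)$.
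\end{proof}

\begin{proof}[Proof of Theorem \ref{van}]
We may assume that $f_*\OO_X(D)\neq0$ and that $f$ is not constant. If (c) holds, then Lemma \ref{ab}, applied to a very general fiber, gives (b). So we assume (b).

After a modification, the relative Iitaka fibration of $D$ is a morphism $g\colon X\to Z$ over $Y$. By Proposition \ref{facts}(i), we can apply Proposition \ref{descent} with $R$ the pullback of $lH$. The resulting divisor $Q$ is big over $Y$, by part (i) of that proposition.

Let $\nu\colon V\to Z'$ be a resolution on which the moduli part is a nef divisor $M_V$ and the supports of $\Xi_V$ and $\nu^*Q$ lie in a simple normal crossing divisor. Let $h\colon V\to Y$ be the induced morphism. The coefficients of $\Xi_V$ are less than $1$, and
$$\nu^*Q\equiv m(K_V+\Xi_V+M_V)+lh^*H.$$
Let $D_V$ be the smallest integral divisor such that
$$D_V\geq\lfloor\nu^*Q\rfloor,\qquad D_V\geq\nu^*Q-\Xi_V,\qquad D_V\geq\nu^*Q-m\Xi_V.$$
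Since $\Xi\geq\{Q\}$, we have $\nu_*D_V=\lfloor Q\rfloor$. Also $D_V\geq\nu^*\lfloor Q\rfloor$. Hence
$$h_*\OO_V(D_V)\cong f_*\OO_X(D).$$

For rational $t\in[1,m]$, the divisor $\Xi_t=\Xi_V+\frac1t(D_V-\nu^*Q)$ is effective. We check that $(V,\Xi_m)$ is klt. Let $\xi$, $q$ and $d$ be the coefficients of a prime divisor in $\Xi_V$, $\nu^*Q$ and $D_V$. If $\xi\geq0$, then $d-q<1-\xi$. If $\xi<0$, then $d-q<1-m\xi$. In both cases $\xi+(d-q)/m<1$.

Since $K_V+\Xi_V+M_V$ is $h$-big, we can write
$$K_V+\Xi_V+M_V\equiv H_V+T-e\,h^*H$$
with $H_V$ ample, $T$ effective and $e>0$ rational. For small rational $\varepsilon>0$ and $t=m-\varepsilon$, we obtain
$$D_V\equiv t\Big(K_V+\big(\Xi_t+\tfrac\varepsilon tT\big)+\big(M_V+\tfrac\varepsilon tH_V\big)\Big)+(l-\varepsilon e)h^*H.$$
If $\varepsilon$ is small enough, then $t>1$, the pair $(V,\Xi_t+\frac\varepsilon tT)$ is klt, and $l-\varepsilon e>(t-1)(n+1)$. The divisor $M_V+\frac\varepsilon tH_V$ is ample, so Theorem \ref{meng} applies to $D_V$ and gives the vanishing.
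\end{proof}

With no condition on the fibers, vanishing and generic vanishing both fail.

\begin{exa}\label{uni}
Let $Y$ and $C$ be elliptic curves, $N$ a line bundle of degree $2$ on $Y$, and $0\neq\eta\in H^1(C,\OO_C)$. The evaluation map $\mathrm{ev}\colon\OO_Y^{\oplus2}\to N$ is surjective, with kernel $J\cong N^{-1}$. Let $q\colon Y\times C\to Y$ be the projection. The class $\mathrm{ev}\otimes\eta$ defines an extension
$$0\to q^*N\to E\to\OO_{Y\times C}^{\oplus2}\to0,$$
and $E$ is nef. Let $X=\mathbf P(E)$, with tautological class $\xi$, and let $f\colon X\to Y$ be the induced map. Then $K_X=-3\xi+f^*N$. For integers $s>m\geq1$, the divisor $L=(3m+s)\xi$ is nef and
$$\F:=f_*\OO_X(mK_X+L)\cong q_*S^sE\otimes N^{m}.$$

On $\{y\}\times C$, the bundle $E$ splits as $(J_y\otimes\OO_C)\oplus E_2$, where $E_2$ is the nonsplit self-extension of $\OO_C$. By \cite{Ati57}, $H^0(C,S^jE_2)$ is spanned by the $j$-th power of the section of $E_2$. For $j>0$ this power maps to zero in the quotient $\OO_C$. So the image of $q_*S^sE\to S^s(\OO_Y^{\oplus2})$ is a nonzero subsheaf of $J^s$.

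Thus $\F$ has a quotient line bundle of degree at most $2(m-s)<0$. It follows that $V^1(\F)=\Pic^0(Y)$, so $\F$ is not a GV-sheaf. Since $s$ can be arbitrarily large, no lower bound on $l$ in terms of $m$ and the dimensions gives the conclusion of Theorem \ref{van}.
\end{exa}

\section{Applications}\label{app}

Until the end of the proof of Corollary \ref{main}, $(X,\Delta)$ is klt, $L$ is nef, $m>1$ is rational, and $f\colon X\to A$ is a morphism to an abelian variety. We begin with the usual consequence of Theorems \ref{van} and \ref{meng}.

\begin{lemma}\label{amp}
Let $N$ be an ample $\Q$-divisor on $A$, and let $D\equiv m(K_X+\Delta+L)+f^*N$ be Cartier. If {\rm(a)}, {\rm(b)} or {\rm(c)} holds, then $H^i(A,f_*\OO_X(D))=0$ for $i>0$.
\end{lemma}

\begin{proof}
Fix a very ample divisor $H$ on $A$ and a rational $l>(m-1)(\dim A+1)$. Choose $r$ such that $r^2N-lH$ is ample, and make the base change by the multiplication $[r]\colon A\to A$. On each component of the resulting \'etale cover of $X$, add the pullback of $\frac1m(r^2N-lH)$ to the nef part. None of (a), (b), (c) is affected. Since $[r]^*N\equiv r^2N$, Theorem \ref{van} or Theorem \ref{meng} shows that $[r]^*f_*\OO_X(D)$ has no higher cohomology. Finally, $f_*\OO_X(D)$ is a direct summand of $[r]_*[r]^*f_*\OO_X(D)$.
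\end{proof}

Theorem \ref{str} comes from comparing the next two lemmas. The first says that the directions spanned by $V^0$ make $D$ positive. It holds for any Cartier divisor. Sums of support loci are used in a similar way in \cite{BC15}.

\begin{lemma}\label{inc}
Let $D$ be a Cartier divisor on $X$ with $V^0(f_*\OO_X(D))\neq\emptyset$. Let $\hat B\subset\hat A$ be the abelian subvariety generated by the sets $Z-Z$, where $Z$ runs over the irreducible components of this locus. Let $p\colon A\to B$ be the dual quotient and $H$ an ample divisor on $B$. Then, for some rational $\delta>0$, the divisor $D-\delta f^*p^*H$ is numerically equivalent to an effective $\Q$-Cartier $\Q$-divisor.
\end{lemma}

\begin{proof}
A sum $Z_1+\dots+Z_k$ in which each component occurs sufficiently often is a translate $\alpha_0+\hat B$. Put $u=p\circ f$ and $\mathcal L=\OO_X(kD)\otimes f^*\alpha_0$. By multiplying sections, we get $H^0(X,\mathcal L\otimes u^*\beta)\neq0$ for every $\beta\in\hat B$.

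Let $\mathcal P$ be the Poincar\'e bundle on $B\times\hat B$. Let $\varphi\colon B\to\hat B$ be the isogeny defined by $H$, so that $(\mathrm{id},\varphi)^*\mathcal P\equiv2H$. The line bundle $\mathrm{pr}_1^*\mathcal L\otimes(u\times\mathrm{id})^*\mathcal P$ on $X\times\hat B$ has nonzero pushforward to $\hat B$. So for a sufficiently ample line bundle $\Theta$ on $\hat B$, there is a nonzero section $s$ of
$$\mathrm{pr}_1^*\mathcal L\otimes(u\times\mathrm{id})^*\mathcal P\otimes\mathrm{pr}_2^*\Theta.$$
We may choose $\Theta$ with $\varphi^*\Theta\equiv eH$ for an integer $e>0$.

Fix an integer $r>e$, and let
$$X_r=\{(x,b)\in X\times B\mid u(x)=rb\},$$
with projections $\rho\colon X_r\to X$ and $v\colon X_r\to B$. The map $\rho$ is finite and \'etale, and $\rho^*u^*H\equiv r^2v^*H$. For general $\beta\in\hat B$, the pullback of $s$ under
$$X_r\to X\times\hat B,\qquad(x,b)\mapsto(x,\beta-\varphi(b)),$$
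is nonzero on every component of $X_r$. Its divisor is numerically equivalent to
$$k\rho^*D-2r\,v^*H+e\,v^*H\equiv\rho^*\Big(kD-\frac{2r-e}{r^2}\,u^*H\Big).$$
Pushing this divisor forward by $\rho$ proves the lemma, with $\delta=(2r-e)/(kr^2)$.
\end{proof}

The second lemma says that such positivity bounds the degrees in which cohomology can occur. It is the reason for assuming $m>1$.

\begin{lemma}\label{bound}
Let $D\equiv m(K_X+\Delta+L)$ be Cartier, and assume {\rm(a)}, {\rm(b)} or {\rm(c)}. Let $p\colon A\to B$ be a quotient, and suppose that $D\equiv T+f^*p^*H$, where $T$ is an effective $\Q$-Cartier $\Q$-divisor and $H$ is an ample $\Q$-divisor on $B$. Then $V^i(f_*\OO_X(D))=\emptyset$ for $i>\dim A-\dim B$.
\end{lemma}

\begin{proof}
For small rational $\varepsilon>0$, we have $m'=(1-\varepsilon)m>1$, the pair $(X,\Delta+\frac{\varepsilon}{m'}T)$ is klt, and
$$D\equiv m'\big(K_X+\Delta+\tfrac{\varepsilon}{m'}T+L\big)+\varepsilon f^*p^*H.$$
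Enlarging the boundary preserves each of (a), (b) and (c).

Choose a quotient $q\colon A\to A_1$ such that $(p,q)\colon A\to B\times A_1$ is an isogeny. Fix $\alpha\in\hat A$ and put $\F_\alpha=f_*\OO_X(D)\otimes\alpha$. For every ample line bundle $N$ on $A_1$, the class $\varepsilon p^*H+q^*N$ is ample. So Lemma \ref{amp} gives $H^i(A,\F_\alpha\otimes q^*N)=0$ for $i>0$. Taking $N$ sufficiently ample, we get $R^iq_*\F_\alpha=0$ for $i>0$. Hence $H^i(A,\F_\alpha)=H^i(A_1,q_*\F_\alpha)$, which vanishes for $i>\dim A_1=\dim A-\dim B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{str}]
Lemma \ref{amp}, applied after base change by isogenies, verifies Hacon's criterion. So $\F$ is a GV-sheaf and $\widehat\F$ is a nonzero sheaf. By \eqref{tor}, its support is $V^0(\F)$, which is therefore nonempty.

Let $p\colon A\to B$ be the quotient of Lemma \ref{inc}, and put $c=\dim A-\dim B$. By the definition of $\hat B$, each component of $V^0(\F)$ lies in a translate of $\hat B$. By Lemmas \ref{inc} and \ref{bound}, we have $V^i(\F)=\emptyset$ for $i>c$. So by \eqref{tor} every stalk of $\widehat\F$ has projective dimension at most $c$. For $\alpha\in V^0(\F)$, the Auslander--Buchsbaum formula gives
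$$\dim B=\dim A-c\leq\operatorname{depth}\widehat\F_\alpha\leq\dim\widehat\F_\alpha\leq\dim B.$$
Equality holds throughout. Thus $\widehat\F$ is Cohen--Macaulay, and every component of $V^0(\F)$ is a full translate of $\hat B$. Moreover, the minimal free resolution of $\widehat\F_\alpha$ has length exactly $c$. By \eqref{tor}, we get $\alpha\in V^i(\F)$ for $0\leq i\leq c$.
\end{proof}

For Theorem \ref{CJ} we must rule out unipotent bundles along the kernel of $p$. Let $C$ be an abelian variety, and let $(R,\mm)$ be the quotient of $\OO_{\hat C,0}$ by a power of its maximal ideal. Let $U_R$ be the pushforward to $C$ of the restriction of the Poincar\'e bundle to $C\times\operatorname{Spec}R$. It is locally free of rank one over $\OO_C\otimes R$. As a vector bundle it is an iterated extension of copies of $\OO_C$.

\begin{lemma}\label{unip}
Let $u\colon G\to C$ be a surjective morphism from a smooth variety, and let $\mathcal L$ be a line bundle on $G$ with $\kappa_\sigma(\mathcal L)=0$. Then every morphism $\phi\colon u^*U_R\to\mathcal L$ vanishes on $u^*(\mm U_R)$.
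\end{lemma}

\begin{proof}
We may assume $\phi\neq0$. Then $\mathcal L$ has a nonzero section, and its divisor is $N=N_\sigma(\mathcal L)$. Write the image of $\phi$ as $\mathcal L(-N')\otimes\mathcal I$, where $N'$ is an effective divisor and $\mathcal I$ is an ideal cosupported in codimension at least two. The bundle $u^*U_R$ is nef, so $\mathcal L(-N')$ is the pushforward of a nef class from a resolution of $\mathcal I$. Hence $N_\sigma(\mathcal L(-N'))=0$, and so $N'\geq N$. Thus $\phi$ factors through $\mathcal L(-N)\cong\OO_G$.

Suppose that $\phi$ is nonzero on $u^*(\mm U_R)$. Let $j\geq1$ be maximal such that $\phi$ is nonzero on $u^*(\mm^jU_R)$. Composing $\phi$ with a suitable element of $\mm^{j-1}$, we obtain a morphism $u^*(U_R/\mm^2U_R)\to\OO_G$ whose restriction to $(\mm/\mm^2)\otimes\OO_G$ is a nonzero vector
$$w\in(\mm/\mm^2)^\vee=H^1(C,\OO_C).$$
The pushout of
$$0\to(\mm/\mm^2)\otimes\OO_C\to U_R/\mm^2U_R\to\OO_C\to0$$
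along $w$ has extension class $w$, and our morphism splits its pullback to $G$. So $u^*w=0$. This is impossible, because pullback by a surjective morphism is injective on $H^1(C,\OO_C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CJ}]
Assume first that $D$ is abundant. The hypotheses are inherited by $kD$, so it suffices to prove \eqref{dec} when $\F=f_*\OO_X(D)$ is nonzero. Let $p\colon A\to B$ be as in Theorem \ref{str}, with kernel $C$. After a modification, $X$ is smooth and the Iitaka fibration of $D$ is a morphism $g\colon X\to Z$ with $Z$ smooth. Let $G$ be a very general fiber. By Proposition \ref{facts}(i), $\kappa(D|_G)=\kappa_\sigma(D|_G)=0$.

\medskip
\emph{Step 1. The image $f(G)$ is a translate of $C$, and the components of $V^0(\F)$ are torsion translates of $\hat B$.}

Suppose that $f(G)$ is not a translate of an abelian subvariety. By \cite[Theorem 10.9]{Uen75}, a modification of $G$ then has a fibration onto a smooth positive-dimensional variety of general type. This contradicts Proposition \ref{facts}(ii). So $f(G)$ is a translate of an abelian subvariety $C'$. By the rigidity lemma, $C'$ is the same for all general fibers, and $X\to A/C'$ factors through $Z$. Hence $D$ is $\Q$-linearly equivalent to an effective $\Q$-divisor plus the pullback of an ample $\Q$-divisor on $A/C'$. Lemma \ref{bound} and Theorem \ref{str}(ii) give $\dim C\leq\dim C'$.

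Now let $\alpha\in V^0(\F)$. For very general $G$, both $D|_G$ and $(D+f^*\alpha)|_G$ are $\Q$-linearly equivalent to effective divisors, and these must equal $N_\sigma(D|_G)$. So $f^*\alpha|_G$ is torsion. The map $\Pic^0(C')\to\Pic^0(G)$ has finite kernel, so $\alpha|_{C'}$ is torsion. The image of $V^0(\F)$ in $\Pic^0(C')$ is thus a closed set of torsion points, and it is finite. Consequently $\hat B$ restricts trivially to $C'$, which means $C'\subset C$. Hence $C'=C$. Torsion points of $\hat C$ lift to torsion points of $\hat A$, and Step 1 follows.

\medskip
\emph{Step 2. The decomposition.}

Write $V^0(\F)$ as the disjoint union of the translates $\alpha_j^{-1}\otimes\hat B$, with $\alpha_j$ torsion. The sheaf $\widehat\F$ splits accordingly. Therefore $\F=\bigoplus_j\alpha_j\otimes\E_j$, where $\Phi(\E_j)$ is supported on $\hat B$. Fix $j$ and put $\E=\E_j$. We show that $p^*p_*\E\to\E$ is an isomorphism.

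Choose an isogeny $B'\to B$ with $A\times_BB'\cong B'\times C$, and let $\E'$ be the pullback of $\E$ to $B'\times C$. By flat base change, it is enough to show that $\E'$ is a pullback from $B'$.

The inverse Fourier--Mukai transform of a coherent sheaf on $\hat B$ is the pullback of a complex on $B$. So $\E'$ lies in the triangulated category generated by pullbacks from $B'$. Consider the Fourier--Mukai equivalence in the second factor,
$$\Psi\colon D^b(B'\times\hat C)\to D^b(B'\times C).$$
It takes sheaves on $B'\times\{0\}$ to their pullbacks to $B'\times C$. More generally, it takes sheaves supported set-theoretically on $B'\times\{0\}$ to sheaves. It follows that $\E'=\Psi(\mathcal M)$ for such a sheaf $\mathcal M$. For $(R,\mm)$ as above, with a sufficiently high power of the maximal ideal, $\mathcal M$ is an $\OO_{B'}\otimes R$-module, and
$$\E'=\mathrm{pr}_1^*\mathcal M\otimes_{\OO\otimes R}\mathrm{pr}_2^*U_R.$$
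We need to prove that $\mm\mathcal M=0$.

Let $\sigma$ be a section of $\mathcal M$ over an open set $B^\circ\subset B'$. It defines a morphism $\phi_\sigma\colon\mathrm{pr}_2^*U_R\to\E'$ over $B^\circ\times C$, and $\mm\sigma=0$ if and only if $\phi_\sigma$ vanishes on $\mathrm{pr}_2^*(\mm U_R)$. Let $X^\circ=X\times_BB^\circ$, and let $u\colon X^\circ\to C$ be the induced map. Since $\E\subset\F\otimes\alpha_j^{-1}$, adjunction turns $\phi_\sigma$ into a morphism $u^*U_R\to\mathcal L$, where $\mathcal L$ is the pullback of $\OO_X(D)\otimes f^*\alpha_j^{-1}$.

By Step 1, the preimage of $G$ in $X^\circ$ is a disjoint union of copies of $G$, each mapping onto $C$. By Lemma \ref{unip}, our morphism vanishes on $u^*(\mm U_R)$ along each copy. As $G$ varies, these copies are Zariski dense in $X^\circ$. So the morphism vanishes on $u^*(\mm U_R)$, and $\mm\sigma=0$.

We have shown that $\E_j=p^*\F_j$ with $\F_j=p_*\E_j$. Let $\beta\in\hat B$, and suppose that $i$ is maximal with $H^i(B,\F_j\otimes\beta)\neq0$. The sheaves $R^ap_*\OO_A$ are trivial bundles, so the Leray spectral sequence gives $H^{i+\dim C}(A,\E_j\otimes p^*\beta)\neq0$. Theorem \ref{str}(ii) forces $i=0$. Thus $\F_j$ satisfies $\IT$, and \eqref{dec} is proved.

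\medskip
\emph{Step 3. The converse.}

Assume that every $f_*\OO_X(kD)$ has the Chen--Jiang decomposition. As in the proof of Theorem \ref{van}, apply Proposition \ref{descent} to the Iitaka fibration of $D$ over $A$. After changing $M$ in its numerical class, we have $Q=m(K_{Z'}+\Xi+M)$, and $Q$ is big over $A$. By \cite[Lemma 4.4(2)]{BZ16}, there is a minimal model $h\colon Z''\to A$ on which the transform $Q''$ is semiample over $A$.

For sufficiently divisible $k$, the divisor $kQ''$ is $h$-free and $h_*\OO_{Z''}(kQ'')\cong f_*\OO_X(kD)$. A sheaf with the Chen--Jiang decomposition becomes globally generated after pullback by an isogeny \cite[Theorem 5.1]{LPS20}. So $kQ''$ becomes base point free on a finite \'etale cover, and $Q''$ is abundant. The divisors $D$, $Q$ and $Q''$ have the same $\kappa$ and the same $\kappa_\sigma$, so $D$ is abundant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main}]
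We may assume that $\F=f_*\OO_X(D)$ is nonzero. By Theorem \ref{str}, it is a GV-sheaf and there is some $\alpha\in V^0(\F)$. Choose $D_1\in|D+f^*\alpha|$.

By Theorem \ref{gmm}, $(X,\Delta)$ has a minimal model over $A$. Since $A$ contains no rational curves, the cone theorem shows that the log canonical divisor of this model is nef. Hence $K_X+\Delta$ is pseudo-effective. Lemma \ref{ab}, applied to $X$ and to a very general fiber, shows that $D_1$ is abundant and $f$-abundant. Theorem \ref{CJ} now applies to $f_*\OO_X(D_1)\cong\F\otimes\alpha$.

For the last assertion, the canonical divisor of a smooth non-uniruled variety is pseudo-effective by \cite{BDPP13}, and $mK_X+L=m(K_X+\frac1mL)$.
\end{proof}

We end with the case $m=1$.

\begin{exa}\label{one}
Let $f\colon X\to Y$ be a morphism from a smooth variety to an elliptic curve, and let $L$ be a nef divisor on $X$. Choose a very ample divisor $T$ with $K_X+T$ ample. Let $\rho\colon X'\to X$ be the double cover branched along a smooth member of $|2T|$. Then $K_{X'}$ is ample, and (b) and (c) hold for $D=K_{X'}+\rho^*L$. The sheaf $(f\circ\rho)_*\OO_{X'}(D)$ has $f_*\OO_X(K_X+L)$ as a direct summand.

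If $X$ and $L$ are those of Example \ref{uni} with $m=1$, this sheaf is not a GV-sheaf.

Next we start from Meng's example \cite[Section 4]{Men21b}. Thus $X=\mathbf P(E_2)$, where $E_2$ is the nonsplit self-extension of $\OO_Y$, and $L$ is three times the tautological class. Then (a) holds on $X'$ as well, and the summand is $E_2$. The map $\pi_1(X')\to\pi_1(X)=\pi_1(Y)$ is an isomorphism by \cite{Cor81}, so every numerically trivial line bundle on $X'$ comes from $\Pic^0(Y)$. Hence for every Cartier divisor $D'\equiv D$, the pushforward of $\OO_{X'}(D')$ has a summand $E_2\otimes\alpha$ with $\alpha\in\Pic^0(Y)$. This summand is not globally generated after any isogeny. So the Chen--Jiang decomposition fails for every such $D'$, although $K_{X'}$ is ample.
\end{exa}

\end{document}
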